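\documentclass[10pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\lip}{\mathsf{lip}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Comparison with Cones and Bernstein Property on $\RCD$ spaces}
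\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Cucinotta's theorem that positive solutions $u \in \W^{1,1}_{loc}(\X)$ of the minimal surface equation on an $\RCD(0,N)$ space $(\X,\sd,\m)$ are constant. The argument takes place on $\X$ and rests on one comparison, between the area of $u$ and that of a truncated cone. It needs no structure on the graph of $u$, no Harnack inequality and no regularity of $u$. It also applies to minimizers of the area integral on any complete doubling length space with a $(1,1)$-Poincar\'e inequality.
\end{abstract}

\medskip
\noindent
{\small
\textbf{Keywords}: Minimal surface equation, Liouville theorem, Ricci curvature, Poincar\'e inequality.

\smallskip
\noindent
\textbf{Msc2020}: 53A10, 53C21, 30L99.
}

\tableofcontents

\section{Introduction}

An entire minimal graph over $\bb{R}^n$ which lies above a horizontal hyperplane is itself a horizontal hyperplane. This is a theorem of Bombieri, De Giorgi and Miranda \cite{BGM}, who derived it from their gradient estimate. For other base spaces we use the terminology of \cite{CMMR}.

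\begin{definition*}
A space has the Bernstein Property if every positive solution of the minimal surface equation defined on the whole space is constant.
\end{definition*}

Rosenberg, Schulze and Spruck \cite{RSS} established this property for complete manifolds with non-negative Ricci curvature and sectional curvature bounded below. The second assumption was removed by Colombo, Magliaro, Mari and Rigoli \cite{CMMR} and by Ding \cite{Ding}, whose proof requires only volume doubling and a Poincar\'e inequality. Cucinotta \cite{Cuc} then treated $\RCD(0,N)$ spaces, the non-smooth counterpart of manifolds with non-negative Ricci curvature and dimension at most $N<+\infty$. The purpose of this note is to give a simpler proof of his main result, \cite[Theorem 1]{Cuc}.

\begin{customthm}{1} \label{CT1}
On an $\RCD(0,N)$ space $(\X,\sd,\m)$, every positive solution $u \in \W^{1,1}_{loc}(\X)$ of the minimal surface equation is constant.
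\end{customthm}

The proof in \cite{Cuc}, which is the only one we know of, adapts that of \cite{Ding}. It shows that the epigraph of $u$ minimizes the perimeter and admits tangent balls, and uses blow-ups to build a calculus on the graph for which the height function is harmonic. Sobolev and Poincar\'e inequalities on the graph and a Moser iteration then yield a Harnack inequality. These intermediate results, and the oscillation estimates drawn from them in \cite{Cuc}, are neither used nor reproved here.

Our argument uses the equation only to see that $u$ minimizes $\int \sqrt{1+|\nabla u|^2} \, d\m$, and the curvature bound only through doubling and the Poincar\'e inequality. It is suggested in the introduction of \cite{Cuc} that these two conditions might be enough. The next theorem confirms this for minimizers of the above integral, a notion which makes sense even when the space is not infinitesimally Hilbertian (see Definitions \ref{DPI} and \ref{Dmin}).

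\begin{customthm}{2} \label{CT2}
On a PI space $(\X,\sd,\m)$, every area minimizing function $u \in \W^{1,1}_{loc}(\X)$ which is bounded from below is constant.
\end{customthm}

Let us describe the proof. We cut the graph of $u$ with a truncated cone of slope $\lambda \leq 1$ over a ball of radius $2R$. Where $u$ lies above the cone, minimality bounds the average of $\sqrt{1+|\nabla u|^2}-1$ by $\lambda^2$. The main point is that this bound survives when $u$ is replaced by $u \wedge R$, however large $u$ may be (Lemma \ref{Lcone}). Since $u \wedge R$ grows at most linearly in $R$, there are arbitrarily large scales at which its supremum is doubling.

Suppose now that $\inf u=0<a<b<\sup u$. At such a scale, sliding the cone vertically shows that $\{u>b\}$ and $\{u<a\}$ each fill a fixed fraction of the ball (Lemma \ref{Ldens}). The same comparison then shows that every strip $\{k<u<2k\}$ between these two levels fills a fixed fraction as well (Lemma \ref{Lstrip}). If $b/a$ is large, there is no room for all the strips.

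Several ingredients are classical. The count of dyadic strips is due to De Giorgi \cite{DG}; see \cite{KS} for his method in metric spaces. The differential inequality in Lemma \ref{Ldens} is of the kind used in \cite{HS} and in the density estimates for minimal sets (see \cite[Section 3]{Ding}). Conical competitors appear in \cite{Ding,Cuc}, where they serve to prove the functional inequalities on the graph. Truncation at height $R$ is the usual way to bound the area of a minimal graph, as in \cite{LW}. The selection of a doubling scale from a polynomial bound is familiar from \cite{CM}, and is applied to disjoint Euclidean minimal graphs in \cite{QY}. What we add is the observation that the single estimate of Lemma \ref{Lcone} lets these ideas be combined directly on the base space.

Section \ref{S2} lists the standard facts about Sobolev functions that we quote. Section \ref{S3} proves the comparison estimate, and Section \ref{S4} deduces Theorems \ref{CT1} and \ref{CT2} from it.

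\section{Preliminaries} \label{S2}

As in \cite{Cuc}, $(\X,\sd)$ is a complete length space whose closed balls are compact, and $\m$ is a Borel measure with full support which is finite on bounded sets. Functions are Borel and are identified when they agree $\m$-a.e.; in particular, ``constant'' means constant $\m$-a.e. We write $\Lip_c(\X)$ for the compactly supported Lipschitz functions and $\lip(f)$ for the local Lipschitz constant of $f$. We fix a point $p \in \X$ and set
\[
B_r:=B_r(p), \qquad \mu_r(E):=\frac{\m(E \cap B_r)}{\m(B_r)}.
\]

\subsection{Sobolev functions on PI spaces}

\begin{definition} \label{DPI}
We call $(\X,\sd,\m)$ a PI space if there are $C_0,\tau \geq 1$ such that, for all $x \in \X$, $r>0$ and $f \in \Lip_c(\X)$,
\[
\m(B_{2r}(x)) \leq C_0 \, \m(B_r(x)), \qquad \inf_{c \in \bb{R}} \int_{B_r(x)}|f-c| \, d\m \leq C_0 \, r \int_{B_{\tau r}(x)} \lip(f) \, d\m.
\]
\end{definition}

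By \cite{Keith}, this is equivalent to the usual formulation with upper gradients. The total variation of $f \in \sL^1_{loc}(\X)$ on a bounded open set $A$ is
\[
|Df|(A):=\inf \Big\{ \liminf_{j \to +\infty} \int_A \lip(f_j) \, d\m \ : \ f_j \in \Lip_{loc}(A), \ f_j \to f \text{ in } \sL^1(A) \Big\},
\]
see \cite{Mir,ADM}. Following \cite{Cuc}, we write $f \in \W^{1,1}_{loc}(\X)$ if $|Df|=|\nabla f| \, \m$ for a function $|\nabla f| \in \sL^1_{loc}(\X)$, and we set $W_f:=\sqrt{1+|\nabla f|^2}$. Directly from the definition, $\W^{1,1}_{loc}(\X)$ is a vector space, and $\m$-a.e. we have
\[
|\nabla (f+g)| \leq |\nabla f|+|\nabla g|, \qquad |\nabla (cf)|=|c||\nabla f|, \qquad |\nabla f| \leq \ell \ \text{ if $f$ is $\ell$-Lipschitz}.
\]

\begin{proposition} \label{Pfacts}
Let $(\X,\sd,\m)$ be a PI space and let $f,g \in \W^{1,1}_{loc}(\X)$.
\begin{enumerate}
\item \label{Iloc} (Locality) The functions $f \wedge g$ and $f \vee g$ belong to $\W^{1,1}_{loc}(\X)$, and $|\nabla f|=|\nabla g|$ $\m$-a.e. on $\{f=g\}$.
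\item \label{Idens} (Density) If $f$ has compact support, there are $f_j \in \Lip_c(\X)$ with $\int_\X |\nabla (f-f_j)| \, d\m \to 0$.
\item \label{Isob} (Sobolev--Poincar\'e inequality) There are $n>1$ and $C \geq C_0$, depending only on $C_0$ and $\tau$, such that for all $r>0$
\[
\Big\| f-\int f \, d\mu_r \Big\|_{\sL^{n/(n-1)}(\mu_r)} \leq Cr \int |\nabla f| \, d\mu_r.
\]
\end{enumerate}
\end{proposition}

These are textbook properties of the Newtonian space $N^{1,1}_{loc}(\X)$ and of the minimal weak upper gradient $g_f$. For items \ref{Iloc} and \ref{Idens} see \cite[Chapter 2 and Theorem 5.1]{BB}. For item \ref{Isob}, in which the ball need not be enlarged because $\X$ is geodesic, see \cite[Theorem 9.7]{HK} or \cite[Chapter 4]{BB}. They carry over to our definition because, on a PI space, $\W^{1,1}_{loc}(\X)=N^{1,1}_{loc}(\X)$ up to the choice of representatives, and $|\nabla f|$ and $g_f$ are comparable $\m$-a.e., with constants depending only on $C_0$ and $\tau$ \cite[Section 4]{HKLL}.

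The letters $n$ and $C$ keep this meaning from now on. We only need item \ref{Isob} in the following form.

\begin{lemma} \label{Lsob}
Let $(\X,\sd,\m)$ be a PI space and let $f \in \W^{1,1}_{loc}(\X)$ be non-negative. For every $r>0$,
\[
\mu_r(\{f=0\}) \int f \, d\mu_r \leq Cr \, \mu_r(\{f>0\})^{1/n} \int |\nabla f| \, d\mu_r.
\]
\begin{proof}
The left hand side equals $\int_{\{f>0\}} (f-\int f \, d\mu_r) \, d\mu_r$. Apply H\"older's inequality and item \ref{Isob}.
\end{proof}
\end{lemma}

\subsection{The minimal surface equation on RCD(0,N) spaces}

We use two properties of an $\RCD(0,N)$ space. First, it is a PI space: doubling is proved in \cite{Sturm} and the Poincar\'e inequality in \cite{Raj}. Second, the product
\[
\nabla f \cdot \nabla g:=\tfrac14 \big(|\nabla (f+g)|^2-|\nabla (f-g)|^2\big)
\]
is bilinear on $\W^{1,1}_{loc}(\X)$. On $\Lip_c(\X)$ this is infinitesimal Hilbertianity \cite{Gigli}, since there $|\nabla f|$ agrees with the $\W^{1,2}$ gradient \cite[Remark 3.5]{GH}; it extends to $\W^{1,1}_{loc}(\X)$ by density and locality. Note that $\nabla f \cdot \nabla f=|\nabla f|^2$ and $|\nabla f \cdot \nabla g| \leq |\nabla f||\nabla g|$.

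\begin{definition}
A function $u \in \W^{1,1}_{loc}(\X)$ on an $\RCD(0,N)$ space is a solution of the minimal surface equation if
\begin{equation} \label{EMSE}
\int_\X \frac{\nabla u \cdot \nabla \phi}{W_u} \, d\m=0 \qquad \text{for all } \phi \in \Lip_c(\X).
\end{equation}
\end{definition}

\section{Minimal surface equation and area minimizers} \label{S3}

\begin{definition} \label{Dmin}
A function $u \in \W^{1,1}_{loc}(\X)$ on a PI space is area minimizing if
\[
\int_\X (W_{u+\phi}-W_u) \, d\m \geq 0 \qquad \text{for all compactly supported } \phi \in \W^{1,1}_{loc}(\X).
\]
\end{definition}

The integral is finite because $|W_{u+\phi}-W_u| \leq |\nabla \phi|$. If $u$ is area minimizing, then so are $c+u$ and $c-u$ for every $c \in \bb{R}$.

\subsection{MSE implies area minimizing}

\begin{proposition} \label{Pmin}
On an $\RCD(0,N)$ space, every solution $u \in \W^{1,1}_{loc}(\X)$ of the minimal surface equation is area minimizing.
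\begin{proof}
Since $|\nabla u| \leq W_u$, density extends \eqref{EMSE} to every compactly supported $\phi \in \W^{1,1}_{loc}(\X)$. By the Cauchy--Schwarz inequality,
\[
W_u W_{u+\phi} \geq 1+\nabla u \cdot \nabla (u+\phi)=W_u^2+\nabla u \cdot \nabla \phi.
\]
Divide by $W_u$ and integrate.
\end{proof}
\end{proposition}

\subsection{Comparison with cones}

The next lemma is the only place where minimality is used.

\begin{lemma} \label{Lcone}
Let $u$ be an area minimizing function on a PI space, and let $0<S \leq R$ satisfy
\begin{equation} \label{EH}
u \wedge R \leq S \qquad \m\text{-a.e. in } B_{2R}.
\end{equation}
For $t \geq 0$ set
\[
\lambda:=S/R, \qquad v:=u \wedge S, \qquad \psi:=\lambda \, (\sd(p,\cdot)-R)_+, \qquad E_t:=\{v>\psi+t\}.
\]
Then $E_t \subset B_{2R}$ and, for every Borel set $D \subset E_t$ and every $\sigma \in (0,1]$,
\begin{equation} \label{Econe}
\int_D |\nabla v| \, d\m \leq \sigma \, \m(D)+\frac{\lambda^2}{\sigma} \, \m(E_t).
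\end{equation}
\begin{proof}
Outside $B_{2R}$ we have $\psi \geq S \geq v$. Hence $E_t \subset B_{2R}$, and $w:=u-(v-\psi-t)_+$ is a competitor for $u$. Split $E_t$ into $E^-:=E_t \cap \{u \leq S\}$ and $E^+:=E_t \cap \{u>S\}$. Since $\psi$ is $\lambda$-Lipschitz, locality gives, $\m$-a.e.,
\[
\begin{array}{lll}
\text{on } \X \setminus E_t: & w=u, & W_w=W_u; \\[2pt]
\text{on } E^-: & w=\psi+t, & W_w \leq 1+\lambda^2; \\[2pt]
\text{on } E^+: & w=u-S+\psi+t, \quad & W_w \leq W_u+\lambda.
\end{array}
\]
The minimality of $u$ therefore implies
\[
\int_{E^-} (W_u-1) \, d\m \leq \lambda^2 \m(E^-)+\lambda \, \m(E^+).
\]
If $S<R$, then $\m(E^+)=0$ by \eqref{EH}, while if $S=R$, then $\lambda=1$. In both cases the right hand side equals $\lambda^2\m(E_t)$. Moreover $W_v=W_u$ a.e. on $E^-$ and $W_v=1$ a.e. on $E^+$, so that
\[
\int_{E_t} (W_v-1) \, d\m \leq \lambda^2 \m(E_t).
\]
Finally, the Cauchy--Schwarz inequality gives $W_v \geq \sigma |\nabla v|+\sqrt{1-\sigma^2} \geq \sigma |\nabla v|+1-\sigma^2$, that is, $|\nabla v| \leq \sigma+(W_v-1)/\sigma$. Integrating over $D$ and using $W_v \geq 1$ on $E_t \setminus D$, we obtain \eqref{Econe}.
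\end{proof}
\end{lemma}

\section{Bernstein Property} \label{S4}

In the first subsection we draw two consequences from \eqref{Econe}, and in the second we combine them. We use the constants
\[
\delta:=(3n+3)^{-n-1}(12C)^{-n}<\tfrac12, \qquad L:=4C^2/\delta^2>1.
\]

\subsection{The measure of level sets}

\begin{lemma} \label{Ldens}
Let $u$ be an area minimizing function on a PI space, and let $0<S \leq R$ satisfy \eqref{EH}. If $\{u>S/3\} \cap B_R$ has positive measure, then $\mu_{2R}(\{u>0\}) \geq \delta$.
\begin{proof}
We keep the notation of Lemma \ref{Lcone} and write $\mu:=\mu_{2R}$. As $E_0 \subset \{u>0\}$, it suffices to show that $\mu(E_0) \geq \delta$, and we may assume that $\mu(E_0) \leq 1/2$. For $t \geq 0$ let
\[
f_t:=(v-\psi-t)_+, \qquad V(t):=\int f_t \, d\mu=\int_t^{+\infty} \mu(E_s) \, ds.
\]
The function $V$ is Lipschitz, with $V'(t)=-\mu(E_t)$ for a.e. $t$. It is positive on $[0,S/3]$, because $\psi=0$ and $v>S/3$ on $\{u>S/3\} \cap B_R$.

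By locality, $|\nabla f_t| \leq (|\nabla v|+\lambda) 1_{E_t}$. Hence \eqref{Econe}, with $D=E_t$ and $\sigma=\lambda$, gives $\int |\nabla f_t| \, d\mu \leq 3\lambda \, \mu(E_t)$. Since $\mu(\{f_t=0\}) \geq 1/2$ and $\lambda R=S$, Lemma \ref{Lsob} with $r=2R$ yields
\[
V(t) \leq 12CS \, \mu(E_t)^{\frac{n+1}{n}}.
\]
Consequently, for a.e. $t \in (0,S/3)$,
\[
-\frac{d}{dt} V(t)^{\frac{1}{n+1}}=\frac{\mu(E_t)}{n+1} \, V(t)^{-\frac{n}{n+1}} \geq \frac{(12CS)^{-\frac{n}{n+1}}}{n+1}.
\]
Integrating over $(0,S/3)$ we find $V(0) \geq \delta S$. On the other hand $f_0 \leq S \, 1_{E_0}$, so that $V(0) \leq S\mu(E_0)$.
\end{proof}
\end{lemma}

\begin{lemma} \label{Lstrip}
Let $u \geq 0$ be an area minimizing function on a PI space, let $k>0$ and let $R \geq 2Lk$. If $\mu_R(\{u \leq k\}) \geq \delta$ and $\mu_R(\{u \geq 2k\}) \geq \delta$, then $\mu_R(\{k<u<2k\}) \geq L^{-2}$.
\begin{proof}
Let $D:=\{k<u<2k\} \cap B_R$ and $f:=(2k-u)_+ \wedge k$. Then $f=0$ on $\{u \geq 2k\}$, $f=k$ on $\{u \leq k\}$, and $|\nabla f|=|\nabla u| 1_D$ a.e. in $B_R$. By Lemma \ref{Lsob},
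\begin{equation} \label{Elow}
\delta^2 k \leq CR \int_D |\nabla u| \, d\mu_R.
\end{equation}
Since $u \geq 0$, Lemma \ref{Lcone} applies to the function $2k-u$ with $S=2k$. Here $v=2k-u$, $\lambda=2k/R \leq 1/L$ and $D \subset E_0 \subset B_{2R}$. Choosing $\sigma=L\lambda$ in \eqref{Econe} and using $\m(B_{2R}) \leq C\m(B_R)$, we get
\[
CR \int_D |\nabla u| \, d\mu_R \leq 2Ck \Big(L\mu_R(D)+\frac{C}{L}\Big)=2CLk \, \mu_R(D)+\frac{\delta^2k}{2}.
\]
Together with \eqref{Elow}, this gives $\mu_R(D) \geq \delta^2/(4CL)=C/L^2 \geq L^{-2}$.
\end{proof}
\end{lemma}

\subsection{Proof of the main theorems}

\begin{customthm}{2}
On a PI space $(\X,\sd,\m)$, every area minimizing function $u \in \W^{1,1}_{loc}(\X)$ which is bounded from below is constant.
\begin{proof}
After adding a constant we have $\essinf_\X u=0$. Suppose that $u$ is not constant, and choose $b>0$ with $\m(\{u>b\})>0$. Fix an integer $J>L^2$ and set $a:=2^{-J}b$. Take $R_0 \geq Lb$ so large that both $\{u>b\}$ and $\{u<a/2\}$ meet $B_{R_0}$ in a set of positive measure. For $R \geq R_0$ the quantity
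\[
M(R):=\esssup_{B_R} \big( (u-b) \wedge R \big)
\]
satisfies $0<M(R) \leq R$. There is some $R \geq R_0$ with $M(2R)<3M(R)$, since otherwise $3^jM(R_0) \leq M(2^jR_0) \leq 2^jR_0$ for all $j \in \bb{N}$. We fix such an $R$.

The function $u-b$ satisfies \eqref{EH} with $S:=M(2R) \wedge R$, and it exceeds $S/3$ on a subset of $B_R$ of positive measure because $M(R)>S/3$. The function $a-u$ satisfies \eqref{EH} with $S:=a \leq R$, and it exceeds $a/3$ on $\{u<a/2\} \cap B_R$. Applying Lemma \ref{Ldens} to each of them, we obtain
\[
\mu_{2R}(\{u>b\}) \geq \delta, \qquad \mu_{2R}(\{u<a\}) \geq \delta.
\]
For $j=1,\dots,J$, the level $k_j:=2^{-j}b$ satisfies $a \leq k_j$, $2k_j \leq b$ and $2R \geq 2Lk_j$. Thus Lemma \ref{Lstrip} applies with radius $2R$ to each of the pairwise disjoint strips $\{k_j<u<2k_j\}$, and
\[
1 \geq \sum_{j=1}^J \mu_{2R}(\{k_j<u<2k_j\}) \geq \frac{J}{L^2}>1,
\]
a contradiction.
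\end{proof}
\end{customthm}

\begin{customthm}{1}
On an $\RCD(0,N)$ space $(\X,\sd,\m)$, every positive solution $u \in \W^{1,1}_{loc}(\X)$ of the minimal surface equation is constant.
\begin{proof}
The space is a PI space and $u$ is area minimizing by Proposition \ref{Pmin}, so Theorem \ref{CT2} applies.
\end{proof}
\end{customthm}

\begin{remark}
On a general PI space $|\nabla u|$ may differ from the minimal weak upper gradient $g_u$. The proof of Theorem \ref{CT2} uses only Proposition \ref{Pfacts} and the three rules displayed before it, and these hold for $g_u$ as well. The theorem is therefore also true for minimizers of $\int \sqrt{1+g_u^2} \, d\m$ in $N^{1,1}_{loc}(\X)$.
\end{remark}

\end{document}
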